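# A short proof of the growth rate for branching with selection and Fréchet-type mutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park, Krug, Touzo and Mörters determined the doubly exponential growth rate of two branching processes with selection and heavy-tailed mutation. We give a short, self-contained proof of their theorem that treats both processes at once. The upper bound comes from a linear inequality for fractional moments whose order decreases geometrically in time. The lower bound comes from iterating one Poisson estimate.

## 1. Introduction

### The theorem

Fix $\beta\in(0,1)$, $f>0$ and a probability measure $\mu$ on $(0,\infty)$, with tail $G(x)=\mu((x,\infty))$. Generation $0$ consists of one individual of fitness $f$. Each individual independently has a Poisson number of children, with mean equal to its fitness. Each child independently is a *mutant* with probability $\beta$, in which case it receives a fresh fitness drawn from $\mu$. Otherwise it inherits its parent's fitness.

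The next generation consists of all non-mutant children together with

- all the mutants, in the *multiple mutant model* (MMM);
- one mutant of largest fitness, if there are any mutants, in the *fittest mutant model* (FMM).

Let $X(t)$ be the size of generation $t$. *Survival* is the event that $X(t)\ge1$ for all $t$. We assume that, for some $\alpha>0$,
$$
G(x)=x^{-\alpha+o(1)}\qquad\text{as }x\to\infty. \tag{1}
$$
This holds whenever $\mu$ is of Fréchet type, meaning that $G(x)=x^{-\alpha}\ell(x)$ with $\ell$ slowly varying, because then $\log\ell(x)/\log x\to0$ [1, Proposition 1.3.6].

**Theorem** (Park, Krug, Touzo and Mörters [5, Theorem 1]). *Assume (1). Let $T$ be the unique positive integer with*
$$
\frac{(T-1)^T}{T^{T-1}}<\alpha\le\frac{T^{T+1}}{(T+1)^T},
\qquad\text{and put}\qquad
\nu=\frac1T\log\frac T\alpha .
$$
*In both the MMM and the FMM, almost surely on survival,*
$$
\lim_{t\to\infty}\frac{\log\log X(t)}{t}=\nu .
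$$

The statement in [5] assumes Fréchet type. Its proof also needs only the power bounds in (1), so we claim no novelty for this weaker hypothesis.

### Previous work

Doubly exponential growth is classical for Galton–Watson processes with power-law offspring distribution of infinite mean; see Davies [2]. Those results do not cover the present models, in which fitness is inherited and $\alpha$ is arbitrary.

To our knowledge, the only previous proof of the theorem is the original one. The sequel [4] quotes the theorem and goes on to treat lighter tails. The original proof uses twelve lemmas. (Our description and numbering follow the arXiv version of [5].)

- Its lower bound compares the process with the solution of a deterministic max-type recursion, after showing that this recursion has bounded memory.
- Its upper bound couples the process to an MMM with a specially designed initial population. It divides the mutants of every generation into fitness classes along a time-dependent grid, and then controls the descendants of every class at every later time.

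### What is new

The contribution of this paper is the proof. Its main new ingredient is the estimate
$$
\mathbb E\big[X(t)^{r^t}\big]\le(1+C)^t\qquad\text{for }0<r<e^{-\nu},
$$
where $C$ does not depend on $t$. Ordinary moments are of no use here, because a mutant of fitness $w$ contributes on the order of $w^k$ individuals $k$ generations later, and $w^k$ is not $\mu$-integrable for $k>\alpha$. But if the order of the moment is multiplied by $r$ in each generation, the contribution becomes $w^{kr^k}$. The condition $r<e^{-\nu}$ says exactly that $kr^k<\alpha$ for all $k$. The estimate then follows from Jensen's inequality and subadditivity, and it replaces the whole upper-bound construction of [5].

For the lower bound we follow one fit mutant every $T$ generations. This makes the heuristic of [5, Section 3] rigorous without analysing the max-type recursion. Neither bound uses a coupling, a fitness grid or a change of initial condition.

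The computation in Section 2, the grouping of individuals by their last mutation, and the device of inspecting one child per generation all appear in [5]. Generation-by-generation Poisson estimates for a single family appear in [4, Section 4]. Subadditivity of fractional powers is a classical tool, used for example in [3]. We use no result from these papers. Apart from elementary inequalities and the Borel–Cantelli lemma, we need only Lévy's zero–one law [6, Theorem 14.2]: if $(\mathcal F_s)$ is a filtration and $A\in\sigma(\bigcup_s\mathcal F_s)$, then $\mathbb P(A\mid\mathcal F_s)\to\mathbf 1_A$ almost surely.

## 2. Notation and the constant $\nu$

Everything below applies to either model. Let $\mathcal F_t$ be the history up to and including the formation of generation $t$. For $t\ge1$, let $N_t$ be the number of children of generation $t-1$, including any discarded mutants, and put $N_0=1$. Then $N_t$ is $\mathcal F_t$-measurable and $X(t)\le N_t<\infty$ almost surely. We set $\log\log n=-\infty$ for $n\le1$.

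For $k\ge1$, the numbers
$$
\alpha_k=\frac{k^{k+1}}{(k+1)^k}=\frac{k+1}{(1+1/k)^{k+1}}
$$
increase strictly to infinity, since the last denominator decreases. With $\alpha_0=0$, the integer $T$ is defined by $\alpha_{T-1}<\alpha\le\alpha_T$. The function $g(k)=k^{-1}\log(k/\alpha)$ satisfies
$$
k(k+1)\big(g(k+1)-g(k)\big)=\log(\alpha/\alpha_k),
$$
which is positive for $k<T$ and nonpositive for $k\ge T$. Hence $\nu=g(T)=\max_{k\ge 1} g(k)$. This maximum is positive, since $g(k)>0$ for $k>\alpha$. Therefore
$$
T/\alpha>1\qquad\text{and}\qquad k\le\alpha e^{\nu k}\quad\text{for all integers }k\ge1. \tag{2}
$$

## 3. The upper bound

Fix $0<r<e^{-\nu}$ and put $a=\alpha re^{\nu}<\alpha$. By (2),
$$
kr^k\le\alpha(re^\nu)^k\le a\qquad\text{for all }k\ge1. \tag{3}
$$
By (1), the constant $C=1+f^a+\int w^a\,\mu(dw)$ is finite.

**Proposition.** *The numbers $u_t=\mathbb E\big[N_t^{r^t}\big]$ satisfy $u_t\le(1+C)^t$ for all $t\ge0$.*

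*Proof.* We use that, for $0<p\le1$, the function $y\mapsto y^p$ is concave and subadditive on $[0,\infty)$.

Call the initial individual and all retained mutants *founders*. The *clone* of a founder consists of the founder and those of its descendants reached without a further mutation. Every individual belongs to exactly one clone. Hence, for $t\ge1$,
$$
N_t=\sum_{s=0}^{t-1}N_{s,t}, \tag{4}
$$
where $N_{s,t}$ counts those of the $N_t$ children whose parent belongs to a clone founded in generation $s$.

Fix $s<t$ and put $k=t-s$. A clone of fitness $w$ founded in generation $s$ has on average $((1-\beta)w)^{k-1}$ members in generation $t-1$. Together these members have on average at most $w^k$ children. Let $w_1,\dots,w_m$ be the fitnesses of the founders in generation $s$. Jensen's inequality, subadditivity and (3) give, in turn,
$$
\mathbb E\big[N_{s,t}^{r^k}\,\big|\,\mathcal F_s\big]
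\le\Big(\sum_{i=1}^m w_i^k\Big)^{r^k}
\le\sum_{i=1}^m w_i^{kr^k}
\le\sum_{i=1}^m(1+w_i^a).
$$
For $s=0$ the last sum is $1+f^a\le CN_0$. For $s\ge1$, enlarge the sum to run over all mutants among the $N_s$ children, retained or not. Given $N_s$, each of these children is a mutant with probability $\beta$, and then has fitness with law $\mu$. So in both cases
$$
\mathbb E\big[N_{s,t}^{r^k}\,\big|\,N_s\big]\le CN_s .
$$
Now apply Jensen's inequality with the power $r^s$. Since $r^t=r^kr^s$ and $C\ge1$,
$$
\mathbb E\big[N_{s,t}^{r^t}\,\big|\,N_s\big]\le(CN_s)^{r^s}\le C\,N_s^{r^s}.
$$
Applying subadditivity to (4) and taking expectations, we obtain
$$
u_t\le C\sum_{s=0}^{t-1}u_s\qquad(t\ge1).
$$
As $u_0=1$ and $C\sum_{s=0}^{t-1}(1+C)^s=(1+C)^t-1$, the claim follows by induction. ∎

By Markov's inequality,
$$
\mathbb P\big(N_t^{r^t}>(2+C)^t\big)\le\Big(\frac{1+C}{2+C}\Big)^t,
$$
which is summable. By the Borel–Cantelli lemma, almost surely
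$$
X(t)\le N_t\le\exp\big(t\,r^{-t}\log(2+C)\big)\qquad\text{for all large }t.
$$
Thus $\limsup_t t^{-1}\log\log X(t)\le\log(1/r)$. Letting $r\uparrow e^{-\nu}$ along a sequence gives
$$
\limsup_{t\to\infty}\frac{\log\log X(t)}t\le\nu\qquad\text{almost surely.} \tag{5}
$$

## 4. The lower bound

Fix $\rho$ with $1<\rho<T/\alpha$, which is possible by (2). Put $c=(1-\beta)/2$ and $K=1+2T/c$. Let $Y_t(x)$ be the number of individuals in generation $t$ with fitness greater than $x$. In both models, if some child of generation $t-1$ is a mutant with fitness greater than $x$, then $Y_t(x)\ge1$.

**Step 1: from fitness $x$ to fitness $x^\rho$ in $T$ generations.** Define
$$
B_s(x)=\big\{Y_{s+k}(x)\ge(cx)^k\text{ for }1\le k\le T\big\}\cap\big\{Y_{s+T}(x^\rho)\ge1\big\}.
$$
We claim that there is $x_*\ge1/c$ such that, for all $x\ge x_*$ and $s\ge0$,
$$
\mathbb P\big(B_s(x)\text{ fails}\,\big|\,\mathcal F_s\big)\le K/x
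\qquad\text{on }\{Y_s(x)\ge1\}. \tag{6}
$$

Let $x\ge1/c$ and $1\le k\le T$. Condition on $\mathcal F_{s+k-1}$ and suppose that $Y_{s+k-1}(x)\ge(cx)^{k-1}$. For $k=1$ this is the hypothesis in (6). The individuals counted by $Y_{s+k-1}(x)$ have total fitness at least $c^{k-1}x^k$. The number of their non-mutant children is therefore Poisson with mean $\lambda\ge2(cx)^k$. By Chebyshev's inequality, it is less than $\lambda/2$ with probability at most $4/\lambda$. Hence
$$
\mathbb P\big(Y_{s+k}(x)<(cx)^k\,\big|\,\mathcal F_{s+k-1}\big)\le\frac4\lambda\le\frac2{cx}.
$$
When $k=T$, the number of their mutant children with fitness greater than $x^\rho$ is Poisson with mean at least $\beta c^{T-1}x^TG(x^\rho)$. By (1), this quantity equals $x^{T-\alpha\rho+o(1)}$. Since $T>\alpha\rho$, for all large $x$ we get
$$
\mathbb P\big(Y_{s+T}(x^\rho)=0\,\big|\,\mathcal F_{s+T-1}\big)\le\exp\big(-x^{T-\alpha\rho+o(1)}\big)\le\frac1x .
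$$
Splitting according to which of the $T+1$ requirements of $B_s(x)$ is the first to fail, and adding the bounds, proves (6).

**Step 2: iteration.** Choose $z\ge x_*$ so large that the numbers $x_n=z^{\rho^n}$ satisfy $\sum_{n\ge0}K/x_n\le\frac12$. This is possible because the sum tends to $0$ as $z\to\infty$, by dominated convergence.

The event $B_{s+nT}(x_n)$ belongs to $\mathcal F_{s+(n+1)T}$. It implies $Y_{s+(n+1)T}(x_{n+1})\ge1$, which is the hypothesis of (6) for the next such event. Splitting again according to the first failure, we obtain
$$
\mathbb P\Big(\bigcap_{n\ge0}B_{s+nT}(x_n)\,\Big|\,\mathcal F_s\Big)\ge\frac12
\qquad\text{on }\{Y_s(z)\ge1\}. \tag{7}
$$
On this intersection, $X(t)\ge cz^{\rho^n}$ whenever $s+nT<t\le s+(n+1)T$, and so
$$
\liminf_{t\to\infty}\frac{\log\log X(t)}t\ge\frac{\log\rho}T. \tag{8}
$$
Since $\mathbb P(Y_1(z)\ge1)>0$, this also shows that survival has positive probability.

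**Step 3: the zero–one law.** Let $A$ be the event that the population dies out or (8) holds, and let
$$
H_s=\{X(s)=0\}\cup\{Y_s(z)\ge1\}.
$$
By (7), $\mathbb P(A\mid\mathcal F_s)\ge\frac12$ on $H_s$.

Whatever the history, $\mathbb P(H_{s+1}\mid\mathcal F_s)\ge\beta G(z)$. To see this, condition also on $N_{s+1}$. If $N_{s+1}=0$, then $H_{s+1}$ holds. Otherwise the first child is a mutant with fitness greater than $z$ with probability $\beta G(z)$, and in that case $H_{s+1}$ holds as well.

By the tower property,
$$
\mathbb P(A\mid\mathcal F_s)\ge\tfrac12\beta G(z)>0\qquad\text{for all }s.
$$
By Lévy's zero–one law, the left side converges almost surely to $\mathbf 1_A$. Hence $\mathbb P(A)=1$, which means that (8) holds almost surely on survival. Letting $\rho\uparrow T/\alpha$ along a sequence gives
$$
\liminf_{t\to\infty}\frac{\log\log X(t)}t\ge\frac1T\log\frac T\alpha=\nu
\qquad\text{almost surely on survival.}
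$$
Together with (5), this proves the theorem. ∎
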